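# Semi-infinite variations of Hodge structure on dual torus fibrations via constant forms

Claude

*Autonomous unpublished manuscript*

## § 1. Introduction

In the picture of Strominger, Yau and Zaslow [SYZ], mirror Calabi–Yau manifolds $X$ and $\hat X$ are dual torus fibrations, and the duality trades complex moduli for Kähler moduli. Over the extended moduli space of complex structures, Barannikov [Ba] constructed a semi-infinite variation of Hodge structure $\mathsf{VHS}^B$, and from it a family $\Phi^W_{\rm compl}$ of solutions of the WDVV equations. Merkulov [Me] constructed their Kähler counterparts, $\mathsf{VHS}^A$ and $\Phi^{W'}_{\rm sympl}$. His main result [Me, Theorem 5.3.1] says that dual torus fibrations over a compact Monge–Ampère manifold $Y$ satisfy
$$
\mathsf{VHS}^A(X)=\mathsf{VHS}^B(\hat X),\qquad \mathsf{VHS}^B(X)=\mathsf{VHS}^A(\hat X),
$$
and that the corresponding potentials agree.

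The proof in [Me], the only one we know of, compares the complexes from which the variations are built. It passes to torus-invariant sections, a reduction stated there without proof. It then carries the differentials, the brackets and the module structures through the Legendre transform. The variations themselves rest on the unobstructedness theorems of [BK, Me1] and on a list of Kähler commutator identities. Leung [Le] studies the same transform of invariant forms. General results for passing from quasi-isomorphisms to Frobenius manifolds are due to Cao and Zhou [CZ] and to Wen [W].

In this note we compute the variations instead of comparing them. On a compact base the Monge–Ampère metric has constant coefficients, so all cohomology is represented by constant forms. Every differential and every bracket vanishes on such forms, and there is nothing left to match. All four variations are given by one formula,
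$$
L_t=l_\hbar\,\exp\!\Big(\hbar^{-1}\,t\big(\partial/\partial\theta,\bar\theta\big)\Big)\,H[[\hbar]],\qquad t\in H=\mathbb C[\theta,\bar\theta]^G,
$$
where $\theta,\bar\theta$ are two sets of $n$ odd variables and $G$ is the holonomy group of $Y$. The argument needs no reduction to invariant sections, no operator calculation under the Legendre transform and no unobstructedness theorem. Apart from the definitions, it quotes only the Hodge theorem.

The rigidity of compact Monge–Ampère manifolds is classical. It goes back to Calabi [Ca] and to Cheng and Yau [CY]; see [Li, §3] for a recent account. Kontsevich and Soibelman [KS, §3.2] recall, in the mirror symmetry setting, that such a manifold is covered by a torus. We include the short proof of rigidity, which is Calabi's computation. That harmonic forms on a compact flat manifold are parallel is due to Bochner. What we add is the use of these two facts to evaluate the variations.

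Section 2 recalls the definitions. Section 3 proves rigidity and describes the constant forms. Section 4 derives the formula and the theorem.

## § 2. An outline of the two models

**2.1. Algebraic data.** Let $Z$ be a compact connected Calabi–Yau $n$-fold with Kähler form $\omega$ and holomorphic volume form $\Omega$. Write $\mathcal A^{p,q}$ for the smooth $(p,q)$-forms and $\mathcal P^{p,q}$ for the smooth $(0,q)$-forms with values in $\wedge^pT_Z$. Each model consists of a dg Lie algebra $(\mathfrak g,\bar\partial,[\ \bullet\ ])$, a bigraded space $\mathfrak m$ with differentials $\bar\partial$ and $\delta$, an element $\eta\in\mathfrak m^{n,0}$, and an integral on $\mathfrak g$:

| Model | $\mathfrak g$ | bracket | $\mathfrak m$ | $\delta$ | $\eta$ | $\int a$ |
|---|---|---|---|---|---|---|
| $A$ | $\mathcal A^{*,*}$ | $[\ \bullet\ ]_\omega$ | $\mathcal P^{*,*}$ | $Q=[\sharp,\bar\partial]$ | $\Omega^{-1}$ | $\int_Z a$ |
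| $B$ | $\mathcal P^{*,*}$ | Schouten | $\mathcal A^{*,*}$ | $\partial$ | $\Omega$ | $\int_Z i_a\Omega\wedge\Omega$ |

Here $\sharp:\mathcal P^{p,q}\to\mathcal P^{p+1,q-1}$ raises an index by means of $\omega^{-1}$, and
$$
[a\bullet b]_\omega=(-1)^{|a|}\big(\Delta(ab)-(\Delta a)b\big)-a\,\Delta b,\qquad \Delta=[i_{\omega^{-1}},\bar\partial].
$$
In both models $a\in\mathfrak g$ acts on $\mathfrak m$ by the operator $i_a$ which contracts the holomorphic indices and wedges the antiholomorphic ones, so that $i_{ab}=i_ai_b$. We write $H(\mathfrak g)$ and $H(\mathfrak m)$ for $\bar\partial$-cohomology.

**2.2. The variations** [Ba, §4], [Me, §4.2]. Let $\mathcal M$ be the formal neighbourhood of $0$ in the superspace $H(\mathfrak g)$, with coordinates $t^\alpha$. We extend scalars to the ring of formal functions on $\mathcal M$ without showing this in the notation. Formulae are read modulo each power of its maximal ideal.

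A *mini-versal solution* is an even series $\Gamma=\sum t^\alpha h_\alpha+O(t^2)$ with coefficients in $\mathfrak g$, such that $\bar\partial\Gamma+\frac12[\Gamma\bullet\Gamma]=0$ and the $h_\alpha$ represent a basis of $H(\mathfrak g)$. Any one of them may be used in the following definition. A different choice only reparametrizes $\mathcal M$.

Put $d_\hbar=\bar\partial+\hbar\delta$. The cohomology of $(\mathfrak m((\hbar)),d_\hbar)$ is identified with $H(\mathfrak m)((\hbar))$ by taking representatives killed by both $\bar\partial$ and $\delta$. Let $l_\hbar$ multiply the $(p,q)$-component by $\hbar^{(n+q-p)/2}$. The semi-infinite variation of the model is the family of subspaces
$$
L_t=l_\hbar\,\big\{\,[u]\ :\ u\in e^{i_{\Gamma(t)}/\hbar}\,\mathfrak m[[\hbar]],\ \ d_\hbar u=0\,\big\}\ \subset\ l_\hbar H(\mathfrak m)((\hbar)). \tag{1}
$$

**2.3. The potentials** [Ba, §6], [Me, §4.3]. The map $a\mapsto i_a\eta$ is an isomorphism $H(\mathfrak g)\to H(\mathfrak m)$. Set
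$$
(i_a\eta,i_b\eta)=\int ab,\qquad \langle l_\hbar u,l_\hbar v\rangle=\big(u(\hbar),v(-\hbar)\big).
$$
The first pairing is the Poincaré pairing, taken after contraction with $\Omega$ in the $A$-model. Its sign in each bidegree is fixed here by the integral, as in [BK] and [Me, §6.4].

For $r\in\frac12\mathbb Z$, let $F^{\ge r}$ be the sum of the components of $H(\mathfrak m)$ with $p-q\in\{2r,2r+2,\dots\}$. Let $W$ be a complementary increasing filtration, so that $F^{\ge r}\oplus W_{\le r}$ is the part of $H(\mathfrak m)$ of parity $2r$. Put $L_W=\bigoplus_r\hbar^{n/2-r}W_{\le r}$. The filtration is *isotropic* if $\langle L_W,L_W\rangle\subset\hbar^{-2}\mathbb C[\hbar^{-1}]$.

For such a $W$, let $\Psi(t)$ be the unique element of $L_t\cap(\eta+L_W)$. The class of $\Psi-\eta$ in $L_W/\hbar^{-1}L_W$ provides flat coordinates on $\mathcal M$. In these coordinates the product, the metric and the potential $\Phi^W$ (modulo terms of degree at most two) are defined by
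$$
\hbar\,\partial_\alpha\partial_\beta\Psi=\sum_\gamma c_{\alpha\beta}^\gamma\,\partial_\gamma\Psi,\qquad
\mathsf g_{\alpha\beta}=-\hbar^2\langle\partial_\alpha\Psi,\partial_\beta\Psi\rangle,\qquad
\partial_\alpha\partial_\beta\partial_\gamma\Phi^W=\sum_\epsilon c_{\alpha\beta}^\epsilon\,\mathsf g_{\epsilon\gamma}.
$$
The unit and Euler fields are read off from $\Psi$ as well. All we need from this recipe is its list of inputs: the family $L_t$, the bigraded space $H(\mathfrak m)$ with its pairing, $\eta$ and $W$.

## § 3. Dual torus fibrations

**3.1. Rigidity of the base.** A *Monge–Ampère manifold* $(Y,g,\nabla)$ is a Riemannian $n$-manifold with a flat torsion-free connection $\nabla$ such that, in local affine coordinates, $g_{ij}=\partial_i\partial_jK$ for some function $K$ and $\det(g_{ij})$ is constant. From now on $Y$ is compact. We treat its components separately, and so assume it connected.

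**3.1.1. Lemma** [Ca, CY]. *One has $\nabla g=0$.*

**Proof.** Let $D$ be the Levi-Civita connection, $R$ its curvature, and $C_u=D_u-\nabla_u$. We must show that $C=0$. In affine coordinates the formula for the Christoffel symbols gives
$$
g(C_{\partial_i}\partial_j,\partial_k)=\tfrac12\partial_i\partial_j\partial_kK,\qquad \operatorname{tr}C_{\partial_i}=\tfrac12\partial_i\log\det g=0.
$$
So $C$ is a totally symmetric trace-free tensor. The flatness of $\nabla=D-C$ reads
$$
R(u,v)+[C_u,C_v]=(D_uC)_v-(D_vC)_u .
$$
The left side is a skew endomorphism and the right side is a symmetric one, so both vanish. Hence $DC$ is also totally symmetric and trace-free. In particular $\operatorname{div}C=0$.

Take an orthonormal frame $e_i$, and put $C_i=C_{e_i}$, $R_{li}=R(e_l,e_i)=[C_i,C_l]$ and $S=\sum_lC_l^2$. Since $C$ is symmetric and trace-free, $g(Se_i,e_j)=\operatorname{tr}(C_iC_j)$ and $\sum_lR_{li}e_l=-Se_i$. Using first the symmetry of $DC$, and then the Ricci identity together with $\operatorname{div}C=0$, we get
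$$
\sum_l(D^2_{l,l}C)_i=\sum_l(D^2_{l,i}C)_l=\sum_l\big([R_{li},C_l]-C_{R_{li}e_l}\big)=\sum_l[R_{li},C_l]+C_{Se_i}.
$$
Multiply by $C_i$, take the trace, sum over $i$ and integrate by parts:
$$
-\int_Y|DC|^2=\int_Y\Big(\sum_{l,i}|R_{li}|^2+|S|^2\Big).
$$
Therefore $S=0$, and $|C|^2=\operatorname{tr}S=0$. $\square$

**3.2. Constant forms.** Suppose that $\nabla$ has holonomy in $SL(n,\mathbb Z)$, and let $\Lambda\subset TY$ be a parallel lattice. The Calabi–Yau manifold $X=TY/\Lambda$ has holomorphic coordinates $z^j=x^j+\sqrt{-1}\,y^j$ and metric $\sum g_{ij}(dx^idx^j+dy^idy^j)$. Here the $x^j$ are affine coordinates on $Y$ and the $y^j$ are the induced fibre coordinates. The *dual fibration* $\hat X$ is built in the same way from the $g$-dual lattice and the affine coordinates $\hat x_i$ defined by $d\hat x_i=\sum_j g_{ij}dx^j$.

By Lemma 3.1.1 we may cover $Y$ by oriented affine charts in which $(g_{ij})$ is the identity matrix, and take $\hat x_i=x^i$. So $X$ and $\hat X$ are quotients of the same flat Kähler manifold $TY$.

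Let $Z$ be either of them. Its transition maps are $z\mapsto Oz+c$, where $O\in SO(n)$ is the linear part of the transition map on $Y$. As $O$ is real and orthogonal, the frames $\partial/\partial z^j$, $dz^j$ and $d\bar z^j$ all transform like $\partial/\partial x^j$. Write
$$
\theta_j=\partial/\partial z^j\ \text{ in }\mathcal P^{*,*},\qquad \theta_j=dz^j\ \text{ in }\mathcal A^{*,*},\qquad \bar\theta_j=d\bar z^j\ \text{ in both}.
$$
In either model, both $\mathfrak g$ and $\mathfrak m$ then become the space of sections of the pull-back to $Z$ of the flat bundle $\wedge^*(T_Y\oplus T_Y)\otimes\mathbb C$, whose fibre is $\mathbb C[\theta,\bar\theta]$. In this notation
$$
i_a=a(\partial/\partial\theta,\bar\theta),\qquad \bar\partial=\sum_j\bar\theta_j\frac{\partial}{\partial\bar z^j},\qquad \partial=\sum_j\theta_j\frac{\partial}{\partial z^j},\qquad Q=\text{const}\cdot\sum_j\theta_j\frac{\partial}{\partial\bar z^j}.
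$$
The last formula holds because $\sharp$ is a constant multiple of $\sum_j\theta_j\,\partial/\partial\bar\theta_j$. Evidently $d_\hbar^2=0$.

Call a section *constant* if its coefficients are locally constant. The fibres of $Z\to Y$ are connected, so the constant sections are exactly the pull-backs of parallel sections over $Y$. They form the bigraded algebra
$$
H=\mathbb C[\theta,\bar\theta]^G,
$$
where $G\subset SO(n)$ is the holonomy group of $\nabla$. This algebra depends neither on the lattice nor on the model.

Declare the monomials in $\theta,\bar\theta$ orthonormal, and let $H^\perp$ be the $L^2$-orthogonal complement of $H$ among smooth sections.

**3.2.1. Lemma.** *On $X$ and on $\hat X$, in either model:*

*(a) $\bar\partial$, $\delta$ and the bracket vanish on $H$;*

*(b) $\bar\partial$, $\delta$ and the operators $i_a$ with $a\in H$ preserve both $H$ and $H^\perp$;*

*(c) the complexes $(H^\perp,\bar\partial)$ and $(H^\perp((\hbar)),d_\hbar)$ are acyclic.*

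**Proof.** (a) Every term of $\bar\partial$, $\partial$, $Q$, $\Delta$ and of the Schouten bracket differentiates a coefficient, and $H$ is closed under products.

(b) These operators and their formal adjoints have constant coefficients, so they all preserve $H$.

(c) We have $\bar\partial^*=-\sum_j\frac{\partial}{\partial\bar\theta_j}\frac{\partial}{\partial z^j}$, and therefore
$$
\bar\partial\bar\partial^*+\bar\partial^*\bar\partial=-\sum_j\frac{\partial^2}{\partial z^j\partial\bar z^j}.
$$
Integration by parts shows that the kernel of this operator is $H$. The Hodge theorem [GH] states that, for a Hermitian holomorphic vector bundle on a compact Hermitian manifold, this kernel maps isomorphically onto Dolbeault cohomology. So the complementary subcomplex $(H^\perp,\bar\partial)$ is acyclic.

Now let $u=\hbar^ku_k+\hbar^{k+1}u_{k+1}+\cdots\in H^\perp((\hbar))$ be $d_\hbar$-closed. Then $\bar\partial u_k=0$, so $u_k=\bar\partial v_k$ with $v_k\in H^\perp$. The cocycle $u-d_\hbar(\hbar^kv_k)$ has order at least $k+1$. Repeating this step gives $u=d_\hbar\sum_{j\ge k}\hbar^jv_j$. $\square$

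## § 4. Mirror symmetry

**4.1. A formula for the variations.** Let $h_\alpha$ be a homogeneous basis of $H$, and put $t=\sum t^\alpha h_\alpha$.

**4.1.1. Proposition.** *On $X$ and on $\hat X$, in either model, $H(\mathfrak g)=H(\mathfrak m)=H$, the series $\Gamma=t$ is a mini-versal solution, and*
$$
L_t=l_\hbar\,\exp\!\Big(\hbar^{-1}\,t\big(\partial/\partial\theta,\bar\theta\big)\Big)\,H[[\hbar]]. \tag{2}
$$

**Proof.** Let $P$ be the projection onto $H$ along $H^\perp$. By Lemma 3.2.1 the cohomology of $\bar\partial$ is $H$, that of $d_\hbar$ is $H((\hbar))$, and in both cases the class of a cocycle $u$ is $Pu$. In particular, $P$ induces the identification used in (1). Since $\bar\partial t=0$ and $[t\bullet t]=0$, the series $t$ is a mini-versal solution.

By Lemma 3.2.1(b), $P$ commutes with $e^{i_t/\hbar}$. So the class of any cocycle in $e^{i_t/\hbar}\mathfrak m[[\hbar]]$ lies in $e^{i_t/\hbar}H[[\hbar]]$. Conversely, every element of $e^{i_t/\hbar}H[[\hbar]]$ is constant, hence is a cocycle representing itself. $\square$

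**4.2. The mirror theorem.** The $B$-model integral, and with it $\Phi_{\rm compl}$, is multiplied by $\lambda^2$ when $\Omega$ is multiplied by $\lambda$. An equality of potentials therefore presupposes a normalization of $\Omega$, which we now fix.

The $B$-integral of $X$ and the $A$-integral of $\hat X$ are non-zero functionals on $H$. Both factor through the projection to the line $H^{n,n}$, so they are proportional. We scale $\Omega_X$ to make them equal. In the same way we scale $\Omega_{\hat X}$ so that the $B$-integral of $\hat X$ equals the $A$-integral of $X$. The two choices are independent, since the $A$-integrals do not involve $\Omega$.

**4.2.1. Theorem** [Me, Theorem 5.3.1]. *For dual torus fibrations $X$ and $\hat X$ over any compact Monge–Ampère manifold,*
$$
\mathsf{VHS}^A(X)=\mathsf{VHS}^B(\hat X),\qquad \mathsf{VHS}^B(X)=\mathsf{VHS}^A(\hat X).
$$
*These identifications induce bijections $W\mapsto\hat W$ and $W'\mapsto\hat W'$ between the isotropic filtrations complementary to the Hodge filtrations. The corresponding Frobenius manifolds are isomorphic, and*
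$$
\Phi^W_{\rm compl}(X)=\Phi^{\hat W}_{\rm sympl}(\hat X),\qquad \Phi^{W'}_{\rm sympl}(X)=\Phi^{\hat W'}_{\rm compl}(\hat X).
$$

**Proof.** The right side of (2) involves neither the lattice nor the model. This proves the equalities of variations.

In each model $\eta$ spans $H^{n,0}=\mathbb C\,\theta_1\cdots\theta_n$. Given a mirror pair of models, identify their spaces $H(\mathfrak g)=H$ by the identity. Identify their spaces $H(\mathfrak m)=H$ by the scalar that takes one $\eta$ to the other. This scalar preserves $L_t$ and the bigrading. It takes $i_a\eta$ to $i_a\eta$, so by our normalization it preserves the pairing.

A filtration of $H$ is therefore complementary and isotropic in one model exactly when it is so in the other. For such a filtration, all the inputs of the recipe in 2.3 coincide, and hence so do its outputs. $\square$

**4.2.2. Remarks.** (i) In arbitrary affine coordinates, our identification of polyvectors on $X$ with forms on $\hat X$ reads $\partial/\partial z^i\mapsto d\hat z_i$ and $d\bar z^i\mapsto\sum_jg^{ij}\,d\bar{\hat z}_j$. It is thus the map induced on cohomology by the map $\phi$ of [Me].

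(ii) Formula (2) gives more than the theorem: all four variations coincide, so that also $\mathsf{VHS}^A(X)=\mathsf{VHS}^B(X)$.

(iii) The local calculation in [Me] identifies the invariant complexes over a non-compact base too. That case lies outside the theorem, and our argument does not address it.

**4.3. Example.** Let $W_{\le r}$ be the sum of the components $H^{p,q}$ with $p-q\in\{2r-2,2r-4,\dots\}$. Then $L_W=l_\hbar\,\hbar^{-1}H[\hbar^{-1}]$, so $W$ is isotropic, and (2) gives $\Psi=l_\hbar\,e^{i_t/\hbar}\eta$. Hence the $t^\alpha$ are flat coordinates, the $c^\gamma_{\alpha\beta}$ are the structure constants of the algebra $H$, and $\mathsf g_{\alpha\beta}=\int h_\alpha h_\beta$. The common potential of the two mirror models is
$$
\Phi^W(t)=\frac16\int t^3 .
$$
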